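\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{A short construction of dense point sets\\ with many halving lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in the plane is {\em $\gamma$-dense} if its diameter is at
most $\gamma\sqrt n$ times its minimum distance. Kov\'acs and T\'oth found
$4$-dense sets with $ne^{\Omega(\sqrt{\log n})}$ halving lines. We give a short,
self-contained proof of their theorem. For large $n$, it allows us to replace
$4$ by any constant above the packing threshold $\sqrt{2\sqrt3/\pi}$.

The same method gives their bound of $n^{d-1}e^{\Omega(\sqrt{\log n})}$
halving hyperplanes for dense sets in $\R^d$.
\end{abstract}

\section{Introduction}

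Consider an even number $n$ of points in the plane in {\em general position},
meaning that no three are collinear. A line through two of them is a
{\em halving line} if each of its open sides contains $(n-2)/2$ of the points.
How many halving lines there can be is a long-standing open question.

Lov\'asz \cite{L71} and Erd\H os, Lov\'asz, Simmons and Straus \cite{ELSS73}
placed the maximum between $\Omega(n\log n)$ and $O(n^{3/2})$. Dey \cite{D98}
lowered the upper bound to $O(n^{4/3})$, and a recent preprint \cite{O26} gives
$O(n^{4/3-\varepsilon})$ for some $\varepsilon>0$. From below, T\'oth \cite{T01}
obtained $ne^{\Omega(\sqrt{\log n})}$, and Nivasch \cite{N08} found a simpler
construction with a better constant in the exponent.

\smallskip

Call a set of $n$ points in $\R^d$ {\em $\gamma$-dense} if its diameter is at
most $\gamma n^{1/d}$ times its minimum distance. In the plane, arbitrarily large
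$\gamma$-dense sets cannot exist when $\gamma$ is below
$$\gamma_0=\sqrt{2\sqrt3/\pi}\approx 1.05,$$
see \cite{EVW97}. Edelsbrunner, Valtr and Welzl \cite{EVW97} gave $2$-dense
planar sets with $\Omega(n\log n)$ halving lines. Kov\'acs and T\'oth \cite{KT}
then showed that $4$-dense sets attain the bound of T\'oth. The purpose of this
note is a simpler proof of their result, which also yields the second sentence
of the following theorem.

\medskip

\noindent {\bf Theorem 1.} {\em For every even $n$ there is a $4$-dense set of
$n$ points in the plane, in general position, with $ne^{\Omega(\sqrt{\log n})}$
halving lines. For large $n$, the constant $4$ can be replaced by any fixed
$\gamma>\gamma_0$.}

\medskip

In $\R^d$, general position means that no hyperplane contains $d+1$ of the
points. A {\em halving hyperplane} passes through $d$ of them and leaves
$(n-d)/2$ on each side. We also recover the second theorem of \cite{KT}.

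\medskip

\noindent {\bf Theorem 2.} {\em For each $d\ge3$ there is a $\gamma>0$ such that,
whenever $n+d$ is even, some $\gamma$-dense set of $n$ points in $\R^d$, in
general position, has $n^{d-1}e^{\Omega(\sqrt{\log n})}$ halving hyperplanes.}

\medskip

The main simplification is in the first step. The recursion of \cite{N08,KT}
works at the {\em smallest} scale: it replaces each point by a tiny arithmetic
progression and inserts a point near the middle of each halving segment. Most of
the proof in \cite{KT} follows the descendants of these points and segments
through a hierarchy of strips, to show that later steps do not spoil earlier
ones. We build a variant of Nivasch's configuration in the opposite order,
adding the {\em largest} scale at each step. The new set is a union of affine
copies of the old one, glued along a vertical line. Nothing changes inside a
copy, and a single inequality controls how the copies lie relative to each other.

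The second simplification is that only $o(n)$ points of the final set are used
to create halving lines. They are placed in one round of copying instead of two,
and the rest of the set is a centrally symmetric piece of a lattice. This gives
the exact number of points and the density constant with almost no computation.

Several other ideas are borrowed. Balancing an odd number of flat copies around
a center is a classical device, and it appears in the second and third
constructions of \cite{KT}. From that paper we also take the idea of moving the
$x$-coordinates into distinct residue classes, the use of blocks with an
auxiliary half, and the use of antipodal pairs in higher dimensions. No earlier
result on halving lines is used in the proofs.

The next three sections prove Theorem 1, and the last one proves Theorem 2.
Logarithms are to base $2$.

\section{First construction}

\noindent {\bf Definition 1.} Let $S$ be a finite planar set, possibly with
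collinear triples. Two points of $S$ form a {\em halving pair} if their line is
not vertical, contains no third point of $S$, and has equally many points of $S$
above and below it. A {\em column} of $S$ consists of its points with a given
$x$-coordinate.

\medskip

Halving pairs survive every sufficiently small perturbation. Once the set is in
general position, they determine distinct halving lines. So it is enough to
count halving pairs.

\medskip

\noindent {\bf Lemma 1.} {\em Let $k\ge1$ and $b=2^k$. There is a set
$S\subset\Z^2$ of $N<3b^k$ points with at least $2^{k-2}N>0$ halving pairs, all
of whose points satisfy $0\le x\le b$ and $|y|\le(4b^3)^k$.}

\medskip

\noindent {\bf Proof of Lemma 1.}
We construct sets $S_0,\ldots,S_k\subset\Z^2$ such that

\smallskip

\noindent (a) every point of $S_i$ satisfies $0\le x\le 2^i$ and
$|y|\le(4b^3)^i$,

\noindent (b) the columns $x=0$ and $x=2^i$ of $S_i$ have at most $b^i$ points
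each, and all other columns have at most $b^{i-1}$ points each,

\noindent (c) $S_i$ has at least $(2b-1)^i$ halving pairs.

\smallskip

Start with $S_0=\{(0,0),(1,0)\}$. Given $S_i$ with $i<k$, put
$$w=2^i\le b/2,\qquad M=(4b^3)^i,\qquad L=4bM,$$
and define
$$f_j(x,y)=\bigl(w+(-1)^jx,\ y+(-1)^jjLx\bigr),\qquad
S_{i+1}=\bigcup_{j=1}^{2b-1}f_j(S_i).$$
Thus the $j$-th copy runs along the line of slope $jL$ through $(w,0)$, to the
left for odd $j$ and to the right for even $j$. See Figure~\ref{fig:fan}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=4,yscale=0.5]
\foreach \t in {1,3,5,7}{
  \draw[line width=2.5pt,gray!60] (0,0)--(-1,{4-\t});
  \node[left] at (-1,{4-\t}) {$f_{\t}(S_i)$};}
\foreach \t in {2,4,6}{
  \draw[line width=2.5pt,gray!60] (0,0)--(1,{\t-4});
  \node[right] at (1,{\t-4}) {$f_{\t}(S_i)$};}
\draw[dashed] (-1,1)--(1,-1) node[right] {$\ell$};
\draw[dotted] (0,3)--(0,-2.6) node[below] {$x=w$};
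\draw[very thick] (0,0.3)--(0,-0.3);
\end{tikzpicture}
\end{center}
\caption{The set $S_{i+1}$ for $b=4$, after an affine map. The copies share their
points on $x=w$. A halving line $\ell$ of one copy has three other copies on each
side.}\label{fig:fan}
\end{figure}

All the maps $f_j$ agree on the column $x=0$. Let $S_i^+$ be the rest of $S_i$.
The sets $f_j(S_i^+)$ are pairwise disjoint, because a point of $f_j(S_i^+)$ with
first coordinate $w+u$ has $|u|\ge1$ and second coordinate within $M<L/2$ of
$jLu$.

Property (a) holds for $S_{i+1}$ since $M+(2b-1)Lw\le4b^3M$. For (b), the column
$x=w$ of $S_{i+1}$ is a {\em single} copy of the column $x=0$ of $S_i$, so it has
at most $b^i$ points. For $1\le u\le w$, each of the columns $x=w\pm u$ consists
of at most $b$ copies of the column $x=u$ of $S_i$. It therefore has at most
$b^{i+1}$ points if $u=w$, and at most $b^i$ points otherwise.

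\begin{claim}\label{glue}
Each $f_j$ maps every halving pair of $S_i$ to a halving pair of $S_{i+1}$.
\end{claim}

\begin{proof}
Let $y=h(x)$ be the line of a halving pair of $S_i$. By (a) and integrality, its
slope is at most $2M$ in absolute value, so $|h(x)|\le M+2M\cdot 2w\le M+2bM$ for
$|x|\le w$. Its image under $f_j$ is the line
$$\ell=\bigl\{\bigl(w+u,\ h((-1)^ju)+jLu\bigr):u\in\R\bigr\}.$$
As $f_j$ is an affine bijection, $\ell$ contains exactly two points of $f_j(S_i)$
and splits the others evenly.

The remaining points of $S_{i+1}$ form the sets $f_t(S_i^+)$ with $t\ne j$. For
$(x,y)\in S_i^+$ and $u=(-1)^tx$, the point $f_t(x,y)=(w+u,\,y+tLu)$ has signed
height
$$(t-j)Lu+\bigl(y-h((-1)^ju)\bigr)$$
above $\ell$. The first term determines the sign, since
$$|(t-j)Lu|\ge 4bM>2M+2bM\ge\bigl|y-h((-1)^ju)\bigr|.$$
Hence all of $f_t(S_i^+)$ lies strictly on one side of $\ell$, given by the sign
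of $(-1)^t(t-j)$. As $t$ runs through $1,\ldots,2b-1$ and skips $j$, these signs
alternate, also across the gap at $j$. There are $2b-2$ sets, all of the same
size, so they cancel.
\end{proof}

A halving pair is not vertical, so it contains a point of $S_i^+$. Its images
for different $j$ therefore lie in different copies, and the claim multiplies
the number of halving pairs by $2b-1$. This proves (c).

Let $S=S_k$. By (b), $N\le2b^k+(b-1)b^{k-1}<3b^k$. By (c) and Bernoulli's
inequality, the number of halving pairs is at least
$$(2b-1)^k\ge(2b)^k\Bigl(1-\frac{k}{2b}\Bigr)\ge\frac34\,2^kb^k>2^{k-2}N.$$
This proves Lemma 1. \hfill$\Box$

\section{Second construction}

Next we turn $S$ into blocks whose $x$-coordinates are symmetric about $0$ and
can be interleaved without collisions.

\medskip

\noindent {\bf Lemma 2.} {\em For every $k\ge1$ there are an $N\ge2$ and a set
$X\subset\{1,\ldots,2^{4(k+1)^2}\}$ of $N$ integers, pairwise incongruent modulo
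$N$, with the following property. For every $s\ge0$ there is a planar set $B(s)$
of $2N$ points, whose $x$-coordinates are the numbers $\pm(s+\xi)$, $\xi\in X$,
and which has at least $2^{k-2}N$ halving pairs.}

\medskip

\noindent {\bf Proof of Lemma 2.}
Let $(x_i,y_i)$, $1\le i\le N$, be the points of the set $S$ from Lemma 1. The
number $N$ is even, as $S$ has a halving pair. Put $M=(4b^3)^k$ and
$$\xi_i=7NMx_i+i,\qquad X=\{\xi_1,\ldots,\xi_N\}.$$
Then $\xi_i\equiv i\pmod N$, and
$1\le\xi_i\le8NMb<24\cdot2^{4k^2+3k}\le2^{4(k+1)^2}$.

For any three indices, the $3\times3$ determinants with the indicated rows
satisfy
$$\det(1,\xi_i,y_i)=7NM\det(1,x_i,y_i)+\det(1,i,y_i).$$
The last determinant is at most $6NM$ in absolute value, and $\det(1,x_i,y_i)$ is
an integer. So replacing $x_i$ by $\xi_i$ preserves the orientation of every
non-collinear triple, and hence every halving pair.

Let $B(s)$ consist of the points $(s+\xi_i,y_i)$ and of $N$ further points with
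$x$-coordinates $-(s+\xi_i)$. Put half of the further points above the lines of
all these halving pairs, and the other half below all of them. The pairs remain
halving. \hfill$\Box$

\section{Third construction}

\noindent {\bf Proof of Theorem 1.}
Let $n$ be even and large, and put $\rho=\sqrt n/\log n$. Apply Lemma 2 with the
largest $k$ for which $2^{4(k+1)^2}\le\rho$, so that
$k=\sqrt{(\log n)/8}-O(1)$. Let $R=TN$ be the least multiple of $N$ that is at
least $\rho$. Then $N\le\max X\le\rho\le R\le2\rho$.

We first describe a symmetric set $P_0$ with many collinear points. For each
integer $0\le j<TR$, let
$$e_j=\Bigl(1,\frac{j}{TR}\Bigr),\qquad s_j=R+N\cdot(j\bmod T),\qquad
A_j=\{\pm(s_j+\xi)e_j:\xi\in X\}.$$
We call the line $\R e_j$ the {\em axis} of $A_j$. Note that $R<s_j+\xi<3R$.

\begin{claim}\label{spacing}
The sets $A_j$ have $2R^2$ points in total, at mutual distances at least $1$.
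\end{claim}

\begin{proof}
All $x$-coordinates are integers, and they are distinct within each $A_j$.
Suppose that a point of $A_j$ and a point of $A_{j'}$, $j\ne j'$, have the same
$x$-coordinate, so that $s_j+\xi=s_{j'}+\xi'$. Reducing modulo $N$ gives
$\xi=\xi'$, and therefore $j\equiv j'\pmod T$. The $y$-coordinates then differ by
more than $R\cdot T/(TR)=1$. The total is $TR\cdot2N=2R^2$.
\end{proof}

These $2R^2=o(n)$ points lie within distance $3\sqrt2R<5R-1$ of the origin. Take
a triangular lattice with minimum distance $1$ that contains the origin, rotated
so that it has no other point on any axis. Among its points of norm at least
$5R$, choose $n/2-R^2$ antipodal pairs as close to the origin as possible. Let
$Z$ be the set of chosen points, and let
$$P_0=Z\cup\bigcup_jA_j.$$
This set has $n$ points, is symmetric about the origin, and has minimum distance
at least $1$. The lattice has $(2\pi/\sqrt3)r^2+O(r)$ points within distance $r$
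of the origin, and $R=o(\sqrt n)$. Hence the diameter of $P_0$ is at most
$(\gamma_0+o(1))\sqrt n$.

Now we open each $A_j$ into a thin copy of $B(s_j)$. For $\varepsilon\ge0$, let
$$g_j(x,y)=xe_j+(0,\varepsilon y),\qquad
P_\varepsilon=Z\cup\bigcup_jg_j(B(s_j)).$$
For $\varepsilon=0$ this is the set $P_0$, and its points move continuously with
$\varepsilon$.

Let $\{p,q\}$ be a halving pair of $B(s_j)$. For $\varepsilon>0$ the map $g_j$ is
a linear bijection, so the line $\ell$ through $g_j(p)$ and $g_j(q)$ splits the
other points of $g_j(B(s_j))$ evenly and contains none of them. As
$\varepsilon\to0$, the line $\ell$ tends to the axis of $A_j$. The set
$P_0\setminus A_j$ consists of antipodal pairs, each strictly separated by this
axis. So for small $\varepsilon$, the corresponding pairs in $P_\varepsilon$ are
strictly separated by $\ell$. Thus $\{g_j(p),g_j(q)\}$ is a halving pair of
$P_\varepsilon$.

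Choose $\varepsilon>0$ small enough for all these finitely many pairs, and then
perturb $P_\varepsilon$ into general position. Both steps change the distances as
little as we wish. For any fixed $\gamma>\gamma_0$ and large $n$, the result is
$\gamma$-dense, and its number of halving lines is at least
$$TR\cdot2^{k-2}N=2^{k-2}R^2\ge\frac{2^{k-2}n}{\log^2n}
=ne^{\Omega(\sqrt{\log n})}.$$

For the finitely many remaining even $n$ we only need a $4$-dense set. Take $n$
points of a $\lceil\sqrt n\,\rceil\times\lceil\sqrt n\,\rceil$ unit grid, whose
diameter is less than $\sqrt{2n}$, and perturb them into general position. This
completes the proof of Theorem 1. \hfill$\Box$

\medskip

\noindent {\bf Remark.} Explicitly, the proof gives
$\Omega\bigl(n2^{\sqrt{(\log n)/8}}/\log^2n\bigr)$ halving lines. This slightly
improves the bound $\Omega\bigl(n2^{\sqrt{(\log n)/11}}/\sqrt{\log n}\bigr)$
stated in \cite{KT}.

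\section{Construction in higher dimensions}

\noindent {\bf Proof of Theorem 2.}
Finitely many values of $n$ can be handled by increasing $\gamma$, so let $n$ be
large, with $n+d$ even. Put $\rho=n^{1/d}/\log n$, and obtain $k,X,N,R,T$ from
$\rho$ as in the previous section. Then $k=\Theta(\sqrt{\log n})$.

The index $j=(j_1,\ldots,j_{d-1})$ now runs over the integer vectors with
$0\le j_1<TR$ and $0\le j_2,\ldots,j_{d-1}<R$. Let
$$e_j=\Bigl(1,\frac{j_1}{TR},\frac{j_2}{R},\ldots,\frac{j_{d-1}}{R}\Bigr),\qquad
s_j=R+N\cdot(j_1\bmod T),$$
and define $A_j$ as before. If points of $A_j$ and $A_{j'}$, $j\ne j'$, have the
same first coordinate, then $j_1\equiv j_1'\pmod T$ as in Claim~\ref{spacing}, so
$e_j$ and $e_{j'}$ differ by at least $1/R$ in some coordinate. Hence the sets
$A_j$ have $2R^d=o(n)$ points in total, at mutual distances at least $1$. Their
norms are less than $3\sqrt dR$.

Among the points of $\Z^d$ of norm at least $4\sqrt dR$, choose $(n-d+2)/2-R^d$
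antipodal pairs as close to the origin as possible. They form a set $Z$; let
$Z^+$ contain one point of each pair. Put $v=(0,\ldots,0,1)$ and
$$F=\{v,2v,\ldots,(d-2)v\},\qquad P_0=F\cup Z\cup\bigcup_jA_j.$$
Then $P_0$ has $n$ points, minimum distance at least $1$, and diameter
$O(n^{1/d})$. Perturb the vectors $e_j$ and the points $z\in Z^+$, moving $A_j$
and $-z$ with them, so that any $d$ vectors among $v$, the $e_j$ and the
$z\in Z^+$ are linearly independent. We keep all distances above $1/2$.

Translate each $B(s_j)$ vertically so that the lines of its halving pairs pass
above the origin, and let
$$g_j(x,y)=xe_j+\varepsilon yv,\qquad
P_\varepsilon=F\cup Z\cup\bigcup_jg_j(B(s_j)).$$
Choose an index $j$, a halving pair $\{p,q\}$ of $B(s_j)$, and distinct points
$z_1,\ldots,z_{d-2}\in Z^+$. The line $pq$ has equation $y=\alpha x+\beta$ with
$\beta>0$. Write the points of $\R^d$ as $xe_j+yv+\sum_it_iz_i$, and consider the
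hyperplane
$$\Pi:\quad y=\varepsilon\Bigl(\alpha x+\beta\Bigl(1-\sum_it_i\Bigr)\Bigr).$$
We say that a point is above $\Pi$ if the left side is the larger one. For small
$\varepsilon>0$, the points of $P_\varepsilon$ are distributed as follows.

\begin{enumerate}
\item[(a)] The $d$ affinely independent points $g_j(p),g_j(q),z_1,\ldots,z_{d-2}$
lie on $\Pi$.

\item[(b)] The other points of $g_j(B(s_j))$ are off $\Pi$ and split evenly,
since $\{p,q\}$ is a halving pair.

\item[(c)] The $d-2$ points $-z_i$ are below $\Pi$, as $0<2\varepsilon\beta$. The
$d-2$ points of $F$ are above it, as $\varepsilon\beta<1$.

\item[(d)] All remaining points come from antipodal pairs of $P_0$, which have
$y\ne0$ by linear independence. Since $\Pi$ tends to the hyperplane $y=0$ as
$\varepsilon\to0$, it strictly separates each of these pairs.
\end{enumerate}

So $\Pi$ contains exactly $d$ points of $P_\varepsilon$ and halves the rest. Fix
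an $\varepsilon>0$ that is small enough for all choices, and perturb
$P_\varepsilon$ into general position. The resulting set is $\gamma$-dense for
some $\gamma$ depending only on $d$. Different choices give different sets of $d$
points, so the number of halving hyperplanes is at least
$$TR^{d-1}\cdot2^{k-2}N\cdot\binom{|Z^+|}{d-2}
=\Omega\Bigl(\frac{2^kn^{d-1}}{\log^dn}\Bigr)
=n^{d-1}e^{\Omega(\sqrt{\log n})}.$$
This proves Theorem 2. \hfill$\Box$

\end{document}
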